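\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\pos}{pos}

\title{$K$-Best Assignments and Unit-Capacity Flows\\ in Near-Linear Time per Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $k$ best solutions of the assignment problem, on any bipartite graph with $n$ vertices, $m$ edges and integer weights, can be listed in expected time $\Ot(mn+kn)$. Up to polylogarithmic factors, the first term is the cost of one all-pairs shortest path computation and the second is the size of the output. Previous algorithms pay the first of these costs for every solution, for a total of $\Oh(kn^3)$. Our bound holds more generally for minimum-cost flows with unit capacities.
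\end{abstract}

\section{Introduction}

Listing the $k$ lightest perfect matchings of a weighted bipartite graph, the \emph{$k$-best assignment problem}, is one of the oldest problems of $k$-best enumeration~\cite{Epp15}, and is a basic subroutine of multiple-hypothesis tracking~\cite{CH96}. Murty~\cite{Mur68} solved it in time $\Oh(kn^4)$ in 1968, by a partitioning method that Lawler~\cite{Law72} extended to general discrete optimization problems. Chegireddy and Hamacher~\cite{CH87} obtained the bound $\Oh(kn^3)$ in 1987. Later algorithms~\cite{MSC97,PNA08} are faster in practice, but in the worst case they still perform about $n$ shortest path computations per solution. The situation is the same for the $k$ best network flows, studied by Hamacher~\cite{Ham95} and more recently by K\"onen, Schmidt and Spisla~\cite{KSS22}, whose algorithm takes $\Oh(n^3)$ time per flow.

There is a reason for this cost. The second-best assignment differs from the best by a minimum-weight cycle in a directed graph, and every minimum-weight cycle problem arises in this way. That problem is equivalent to all-pairs shortest paths (APSP) under subcubic reductions~\cite{VW10}. One way around the obstacle is to restrict the input. Eppstein and Kurz~\cite{EK17} showed that on graphs of bounded treewidth, matchings and all other structures definable in monadic second-order logic can be ranked in logarithmic time per solution. However, the reduction only shows that the cost of APSP has to be paid once. It leaves open whether, on unrestricted graphs, this cost has to be paid $k$ times.

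In this paper we show that it does not. After one optimal assignment has been found, polylogarithmically many APSP computations and $\Ot(n)$ amortized time per assignment suffice to list the $k$ best. The algorithm is randomized and always correct, and its expected running time is $\Ot(mn+kn)$. Here $\Ot$ hides powers of $\log(mkW)$, where $W$ bounds the absolute values of the integer weights. On dense graphs this reduces the time per solution from $n^3$ to about $n$, which is the time needed to write a solution down. Any APSP algorithm may be used. For example, with the algorithms of Alman and Vassilevska Williams~\cite{AV26} and of Gabow and Tarjan~\cite{GT89}, for polynomially bounded weights there is an $\varepsilon>0$ such that the $n^{2-\varepsilon}$ best assignments can be listed in time $\Ot(n^{3-\varepsilon})$.

We prove the result for minimum-cost flows with unit capacities. It therefore also covers rectangular assignments, bipartite matchings of prescribed or arbitrary size, bipartite subgraphs with prescribed degrees, directed cycle covers, and systems of disjoint $s$--$t$ paths in acyclic graphs. It does not cover non-bipartite matchings or general capacities, and unlike the $\Oh(kn^3)$ bound it depends on the number of bits in the weights. One part of the argument applies to every 0/1 optimization problem, and shows that Lawler's method can be carried out in polylogarithmically many parallel rounds.

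Our method applies Murty's partitioning to the vertices in a random order. This makes the tree of subproblems shallow, and makes the best solutions of the children of any subproblem differ from its own in only $\Ot(n)$ arcs altogether. We give each subproblem only the arcs on which its remaining light solutions differ, as Eppstein~\cite{Epp92} does for spanning trees and Uno~\cite{Uno01} for unweighted matchings. Finding these arcs from scratch would be another APSP computation. We instead let each subproblem find them for all of its children together. A relevant cycle of a child either has already appeared in the output of a sibling, or lies in a subgraph that we call a ball. We prove that a ball can be contracted to a size proportional to the number of solutions of the parent, which pays for searching it.

\section{Preliminaries}

This section fixes our notation and collects three tools: residual graphs, the partitioning method of Murty and Lawler, and a fact about random orders.

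Graphs are directed, have no loops or isolated vertices, and may have parallel arcs. A \emph{cycle} is a simple directed cycle, identified with its set of arcs, whereas a \emph{closed walk} may repeat vertices and arcs. We write $\sd$ for symmetric difference and $\log$ for the binary logarithm. We assume $k\ge2$, and work on a RAM with words of $\Theta(\log(mkW))$ bits.

\subsection{Flows and residual graphs}
\label{sec:flows}

Let $G=(V,E)$ have $n$ vertices, $m$ arcs, and integer arc weights $w$. The \emph{excess} of an arc set at a vertex is the number of its arcs leaving the vertex minus the number entering it. An arc set is \emph{balanced} if all its excesses are zero. A balanced set is a union of arc-disjoint cycles. In the \emph{unit-capacity flow problem} an excess is prescribed at every vertex, and a \emph{solution} is a set of arcs with these excesses. Assignments are the case in which $G$ is bipartite and oriented from left to right, with excess $1$ on the left and $-1$ on the right.

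For $M\subseteq E$, the \emph{residual graph} $G_M$ is obtained by reversing the arcs of $M$ and negating their weights. Arcs keep their names, and we write $w_M$ for the new weights, so that $w(S)=w(M)+w_M(S\sd M)$. If $M$ is a solution, then $S$ is a solution exactly when $S\sd M$ is balanced in $G_M$. Hence $M$ is optimal exactly when $G_M$ has no negative cycle.

We use the following standard facts about graphs without negative cycles~\cite{AMO93}.
\begin{itemize}
\item Every closed walk has nonnegative weight. Every arc of a closed walk of weight at most $\sigma$ lies on a cycle of weight at most $\sigma$ that consists of arcs of the walk.
\item There is a \emph{potential}, a function $\pi$ for which the reduced weight $w(e)+\pi(x)-\pi(y)$ of every arc $e=(x,y)$ is nonnegative. Given a potential, Dijkstra's algorithm finds the distances from or to one vertex in near-linear time. A potential remains valid in subgraphs, and after a vertex is split into two copies.
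\item A \emph{flow of value $\delta$} from $a$ to $p$ is an arc set with excess $\delta$ at $a$, $-\delta$ at $p$, and zero elsewhere. It is an arc-disjoint union of $\delta$ paths from $a$ to $p$ and some cycles. Given a potential, the successive shortest path algorithm finds minimum-weight flows of values $1,2,\dots$, with one run of Dijkstra's algorithm for each. The increments in weight are nondecreasing. For each value, the algorithm also yields a potential that is valid in the residual graph of every minimum-weight flow of that value.
\end{itemize}
One more run of Dijkstra's algorithm replaces any potential by the distances from an added source, joined to all vertices by arcs of weight zero. In this way all our numbers keep $\Oh(\log(mkW))$ bits.

An optimal solution $M_0$ and a potential for $G_{M_0}$ can be found in time $\Ot(mn)$~\cite{GT90}. We replace $G$ by $G_{M_0}$, the weights by the reduced weights, and every solution $S$ by $S\sd M_0$. This preserves the order of the solutions. From now on, therefore, \emph{the weights are nonnegative and the solutions are the balanced arc sets}.

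Until the end of Section~\ref{sec:traverse} we work with a given threshold $T\ge0$. We let $F$ be the set of solutions of weight at most $T$.

\begin{lemma}
\label{lem:degree}
If $|F|\le k$, then each $S\in F$ has at most $\log k$ arcs leaving any one vertex.
\end{lemma}
\begin{proof}
Write $S$ as a union of $r$ arc-disjoint cycles. The $2^r$ unions of subsets of these cycles are distinct members of $F$, so $r\le\log k$. Each cycle leaves a vertex at most once.
\end{proof}

\subsection{Tree of subproblems}
\label{sec:tree}

We use the method of Murty and Lawler~\cite{Mur68,Law72} in the following form. Fix a sequence of \emph{tests} $\tau_1,\dots,\tau_N$, functions on solutions whose values together determine the solution. Write $S\equiv_j S'$ if $S$ and $S'$ agree on the first $j$ tests.

A \emph{subproblem} is a pair $(M,j)$ in which $M$ is a lightest solution of its class under $\equiv_j$. The root subproblem consists of an optimal solution and $j=0$. To define the children of $(M,j)$, consider each $t>j$ and each value $c\ne\tau_t(M)$. If there are solutions $S\equiv_{t-1}M$ with $\tau_t(S)=c$, we choose a lightest one, $M'$, and call $(M',t)$ a \emph{child at test $t$}.

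Every solution other than $M$ in the class of $(M,j)$ has a first test on which it differs from $M$, and so belongs to the class of exactly one child. Consequently every solution labels exactly one node of the resulting tree. Weights do not decrease along downward paths, so the nodes labeled by $F$ form a subtree containing the root.

\subsection{Random orders}

Part~(a) of the next lemma is the usual union bound for random hitting sets. Part~(b) is closely related to the analyses of learning from random counterexamples by Angluin and Dohrn~\cite{AD20} and Bhatia~\cite{Bha18}. We write $H_n$ for the $n$-th harmonic number.

\begin{lemma}
\label{lem:random}
Let $\mathcal F$ be a totally ordered set of at most $k$ vectors with $n$ coordinates, and let $\lambda=1+\ln(4k^2)$. Arrange the coordinates in a uniformly random order. With probability at least $3/4$, both of the following hold.
\begin{enumerate}
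\item[(a)] Any two vectors of $\mathcal F$ whose first difference is at position $i$ differ in at most $\lambda n/i$ positions.
\item[(b)] For each $S\in\mathcal F$, there are at most $4\lambda H_n+\log(8k)$ positions $i$ at which $S$ differs from the least vector of $\mathcal F$ that agrees with $S$ in the first $i-1$ positions.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair that differs in $d$ coordinates violates~(a) only if none of them is among the first $\lfloor\lambda n/d\rfloor$. This has probability at most $(1-d/n)^{\lfloor\lambda n/d\rfloor}\le e^{1-\lambda}=1/(4k^2)$. So (a) fails with probability at most $1/8$.

For~(b), fix $S$, and let $M_i$ be the least vector that agrees with $S$ in the first $i-1$ positions. Let $X$ count the positions $i$ such that $M_i$ differs from $S$ at position $i$, and in at most $\lambda n/i$ coordinates altogether. If (a) holds, the last condition is automatic, so $X$ is the number in~(b).

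The vector $M_i$ is determined by the first $i-1$ coordinates of the order. Conditioned on these, position $i$ is counted with probability at most $q_i=\lambda n/(i(n-i+1))$. Since $\sum_iq_i\le2\lambda H_n$, we have
\[
\mathbb E\bigl[2^X\bigr]\le\prod_i(1+q_i)\le e^{2\lambda H_n}\le2^{4\lambda H_n}.
\]
By Markov's inequality, $X$ exceeds $4\lambda H_n+\log(8k)$ with probability at most $1/(8k)$. A union bound over $S$ completes the proof.
\end{proof}

\section{A shallow tree of subproblems}
\label{sec:shallow}

In this section we choose the tests, bound the depth of the resulting tree, and identify the arcs that each subproblem needs.

Let $v_1,\dots,v_n$ be a random order of the vertices. The \emph{position} $\pos(e)$ of an arc is the index of its tail in $G$. Later reversals and splits do not change it. For a nonempty arc set $X$, let $\pos(X)$ be the least position of its arcs.

View a solution as a vector whose coordinate at $v$ is the set of its arcs leaving $v$. We say that we are in the \emph{favorable case} if $|F|\le k$, the members of $F$ have distinct weights, and both conclusions of Lemma~\ref{lem:random} hold for $F$ ordered by weight. Only our time bounds will depend on this assumption. In the favorable case, Lemmas~\ref{lem:degree} and~\ref{lem:random}(a) give
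\begin{equation}
\label{eq:close}
|S\sd S'|\le\frac{2\lambda n\log k}{\pos(S\sd S')}\qquad\text{for all distinct }S,S'\in F.
\end{equation}

Testing the arcs one at a time could give a subproblem $m$ children, which is too many. We test groups of arcs instead. For each vertex, build a binary tree of height at most $\lceil\log m\rceil$ whose leaves are the arcs leaving the vertex. Call the set of leaves below a tree node a \emph{block}. List the blocks as $A_1,\dots,A_N$, taking the vertices in the order $v_1,\dots,v_n$ and each tree in preorder. Our tests are
\[
\tau_t(S)=|S\cap A_t|.
\]
The position of test $t$ is $\pos(A_t)$. Since single arcs are blocks, two solutions with $S\equiv_{t-1}S'$ agree on all arcs of smaller position. In this section and the next we keep only the subproblems labeled by members of $F$, and the root is $(\emptyset,0)$.

Call test $t$ \emph{live} for $S$ if $A_t$ is the root of its binary tree, or if its parent block meets $S$. If $S\equiv_{t-1}M$ but $\tau_t(S)\ne\tau_t(M)$, then $t$ is live for both $S$ and $M$. Indeed, the two solutions have equally many arcs in the parent block, if there is one, and this number cannot be zero. In particular, $(M,j)$ has children only at tests that are live for $M$.

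\begin{lemma}
\label{lem:shape}
In the favorable case, every member of $F$ has $\Ot(1)$ live tests at each position, every subproblem has at most $\log k$ children at each test, and the tree of subproblems has depth $\Ot(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degree}, there are at most $1+2\log k\lceil\log m\rceil$ live tests at each position, and on $F$ every test takes integer values between $0$ and $\log k$.

Consider the path from the root to the node labeled $S$. If it has an edge from $(M,j)$ to $(M',t)$, then $S\equiv_{t-1}M$ and $\tau_t(S)\ne\tau_t(M)$, so $t$ is live for $S$. The indices $t$ increase along the path. Thus only $\Ot(1)$ of its edges have tests at any one position.

Suppose that the edge from $(M,j)$ to $(M',t)$ is the first one whose test has position $i$. Then the first $j$ tests have positions less than $i$, and $M$ agrees with $S$ on all arcs of position less than $i$. So $M$ is the lightest member of $F$ that agrees with $S$ at $v_1,\dots,v_{i-1}$, and it differs from $S$ at $v_i$. By Lemma~\ref{lem:random}(b), this happens for only $\Ot(1)$ positions.
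\end{proof}

Each subproblem is again a flow problem, because fixing the value of a test amounts to splitting a vertex. Let $G^0=G$. Obtain $G^t$ from $G^{t-1}$ by adding a vertex $a_t$ and making it the tail of all arcs of $A_t$. Every earlier block either contains $A_t$ or is disjoint from it, so these arcs have a common tail in $G^{t-1}$, which we call $p_t$. We never construct these graphs in full. The tail of a given arc in $G^t$ can be found in $\Oh(\log m)$ time from its binary tree.

\begin{lemma}
\label{lem:split}
Let $M$ be a solution and let $S\subseteq E$.
\begin{enumerate}
\item[(a)] $S$ is a solution with $S\equiv_tM$ if and only if $S\sd M$ is balanced in $G^t_M$.
\item[(b)] $S$ is a solution with $S\equiv_{t-1}M$ and $\tau_t(S)=\tau_t(M)+\delta$ if and only if, in $G^t_M$, the set $S\sd M$ has excess $\delta$ at $a_t$, excess $-\delta$ at $p_t$, and excess zero elsewhere.
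\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds for $t=0$. In $G^t_M$, the excess of $S\sd M$ at $a_t$ is
\[
|(S\setminus M)\cap A_t|-|(M\setminus S)\cap A_t|=\tau_t(S)-\tau_t(M).
\]
Merging $a_t$ into $p_t$ gives $G^{t-1}_M$ and adds the two excesses. So (a) for $t-1$ implies (b) for $t$, whose case $\delta=0$ is (a) for $t$.
\end{proof}

For a subproblem $(M,j)$, it follows that $G^t_M$ has no negative cycle for any $t\ge j$. Let $F(M,j)$ be the set of all $S\in F$ with $S\equiv_jM$. Call a cycle of $G^j_M$ \emph{cheap} for $(M,j)$ if its weight is at most $T-w(M)$. For $0\le s\le\lfloor\log n\rfloor$, define the \emph{kernel} $K_s(M,j)$ to be the union of the cheap cycles $Z$ with $\pos(Z)\ge2^s$. The tests at positions between $2^s$ and $2^{s+1}$ will use only $K_s$. As $s$ grows there are more such tests, but the bound on the kernel shrinks in proportion.

\begin{lemma}
\label{lem:kernel}
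If $S\in F(M,j)\setminus\{M\}$ and $\pos(S\sd M)\ge2^s$, then $S\sd M\subseteq K_s(M,j)$. In the favorable case, $|K_s(M,j)|=\Ot(|F(M,j)|\cdot n/2^s)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, $S\sd M$ is a union of arc-disjoint cycles of $G^j_M$. Their weights are nonnegative and sum to at most $T-w(M)$, so all of them are cheap. Conversely, distinct cheap cycles $Z$ give distinct members $M\sd Z$ of $F(M,j)$. By~\eqref{eq:close}, those with $\pos(Z)\ge2^s$ have $\Ot(n/2^s)$ arcs each.
\end{proof}

\section{Traversing the tree}
\label{sec:traverse}

We now describe a recursive procedure that receives a subproblem $(M,j)$, its kernels $K_s$, and a potential for $G^j_M[K_0]$, and returns the list of all members of $F(M,j)$. Square brackets denote the subgraph formed by a set of arcs. Throughout, we write
\[
\sigma=T-w(M)\qquad\text{and}\qquad f=|F(M,j)|.
\]
Our aim is to spend $\Ot(nf)$ time outside the recursive calls.

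The procedure handles the tests $t>j$ that are live for $M$, in \emph{decreasing} order. For each, it finds the children at $t$, computes their kernels, and calls itself on them. When all children at $t$ are done, it adds the solutions they have returned to a list $L$, initially empty. At the end it returns $L$ together with $M$. Thus, when the work on test $t$ begins,
\begin{equation}
\label{eq:list}
L=\{S\in F\setminus\{M\} : S\equiv_tM\}.
\end{equation}
Fix such a test $t$. Let $i$ be its position, let $s=\lfloor\log i\rfloor$, and write $K=K_s$. By Lemma~\ref{lem:kernel},
\begin{equation}
\label{eq:inside}
S\sd M\subseteq K\qquad\text{for every }S\in F\text{ with }S\equiv_{t-1}M.
\end{equation}

To find the children, we run the successive shortest path algorithm in $G^t_M[K]$, once from $a_t$ to $p_t$ and once from $p_t$ to $a_t$. We stop when no larger flow exists or its weight exceeds $\sigma$. A path between these two vertices is a closed walk in $G^{t-1}_M$, so the first increment in weight is nonnegative, and so are all later ones. Hence stopping loses no flow of weight at most $\sigma$. By Lemma~\ref{lem:split}(b) and~\eqref{eq:inside}, the flows $D$ of weight at most $\sigma$ found in this way give all the children $(M\sd D,t)$ at test $t$.

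We decompose each such flow $D$ into paths and cycles, and discard the cycles, which have weight zero by optimality. After this, the arcs of $D$ form a single closed walk through $p_t$ in $G^{t-1}_M$.

Fix one child $(M',t)$, with $M'=M\sd D$, and put $\sigma'=\sigma-w_M(D)$. If $Z$ is a cheap cycle for this child, then \eqref{eq:inside} applies to $M'\sd Z$ and gives $D\sd Z\subseteq K$. Hence $Z\subseteq K$. The potential obtained with $D$ is therefore valid on the kernels of the child. It remains to compute these kernels. We treat separately the cheap cycles that avoid $D$ and those that share an arc with it.

Those of the first kind are already available in $L$. For each $S\in L$, consider $X=S\sd M$. If $X\cap D=\emptyset$ and $w_M(X)\le\sigma'$, we \emph{accept} $X$, and add its arcs to the $r$-th kernel of the child for every $r$ with $2^r\le\pos(X)$.

\begin{lemma}
\label{lem:avoid}
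Every accepted set $X$ satisfies $M'\sd X\in F(M',t)$, and its arcs belong to the kernels to which they are added. Every cheap cycle for $(M',t)$ that has no arc in $D$ is accepted.
\end{lemma}
\begin{proof}
Arcs outside $D$ have the same direction and weight in $G^t_M$ and $G^t_{M'}$. By~\eqref{eq:list} and Lemma~\ref{lem:split}, an accepted set is balanced in the former graph, and hence in the latter. Its weight is at most $\sigma'$, so $M'\sd X\in F(M',t)$, and Lemma~\ref{lem:kernel} applies.

Conversely, a cheap cycle $Z$ that avoids $D$ is a cycle of $G^t_M$ of weight at most $\sigma'\le\sigma$. Then $M\sd Z\in L$ by~\eqref{eq:list}, and $Z$ is accepted.
\end{proof}

Cycles of the second kind can be found by shortest path searches from the vertices of $D$. However, we can afford only $\Ot(1)$ searches in $K$ for this child, and $D$ may be long. Even after its paths are contracted, $K$ may be much larger than $f$, because $f$ long cycles can cross each other many times without forming any further cheap cycle. We therefore search a smaller graph.

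In any graph without negative cycles, define the \emph{ball} of radius $\sigma$ around a vertex $p$ to be the subgraph formed by the closed walks through $p$ of weight at most $\sigma$. An arc $e=(x,y)$ lies in the ball if and only if $d(p,x)+w(e)+d(y,p)\le\sigma$, where $d$ denotes distance. So the ball can be found by two runs of Dijkstra's algorithm. It is strongly connected. Call a vertex of the ball a \emph{junction} if it is $p$, or if its indegree or outdegree in the ball exceeds one. Cutting the ball at its junctions divides it into directed paths, possibly with equal ends, which we call \emph{chains}.

The next lemma shows that inside a ball, crossings do force further light cycles. Its proof forms cycles from single arcs and shortest path trees, as in Horton's algorithm for cycle bases~\cite{Hor87}.

\begin{lemma}
\label{lem:ball}
If a graph without negative cycles has $c$ cycles of weight at most $\sigma$, then every ball of radius $\sigma$ in it has at most $3c$ chains.
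\end{lemma}
\begin{proof}
Let the ball have center $p$, vertex set $U$ and arc set $B\ne\emptyset$. Fix a tree $T_{\mathrm{out}}$ of shortest paths from $p$ to the vertices of $U$, and a tree $T_{\mathrm{in}}$ of shortest paths from these vertices to $p$. Every $x\in U$ has $d(p,x)+d(x,p)\le\sigma$, so both trees lie in the ball. In particular $T_{\mathrm{in}}$ has $|U|-1$ arcs.

For an arc $e=(x,y)\in B\setminus T_{\mathrm{in}}$, let $P$ be the path from $p$ to $x$ in $T_{\mathrm{out}}$, and let $Q$ be the path from $y$ to $p$ in $T_{\mathrm{in}}$. Let $u$ be the first vertex of $Q$ that lies on $P$. Following $P$ from $u$ to $x$, then $e$, and then $Q$ from $y$ to $u$ gives a cycle $Z_e$. The closed walk $PeQ$ has weight at most $\sigma$, and removing $Z_e$ from it leaves a closed walk. Hence $Z_e$ has weight at most $\sigma$.

These cycles are distinct. Suppose that $Z_e=Z_{e'}$ with $e\ne e'$. Since $e'\notin T_{\mathrm{in}}$, the arc $e'$ lies in the part of $Z_e$ taken from $P$. So the portion of the cycle from the tail of $e'$ to the tail of $e$ lies in $T_{\mathrm{out}}$. By symmetry, so does the portion from the tail of $e$ to the tail of $e'$. Then $T_{\mathrm{out}}$ contains a cycle, which is impossible.

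It follows that $|B|-|U|\le c-1$. The quantity $|B|-|U|$ is the sum over $U$ of the outdegree minus one, and also the sum of the indegree minus one. All terms are nonnegative, so there are at most $2c-1$ junctions. The number of chains is the sum of the outdegrees of the junctions, which is at most $(2c-1)+(c-1)$.
\end{proof}

From now on let $B$ be the arc set of the ball of radius $\sigma$ around $p_t$ in $G^{t-1}_M[K]$. Distinct cycles of weight at most $\sigma$ in this graph give distinct members of $F(M,j)$, so $B$ has at most $3f$ chains.

\begin{lemma}
\label{lem:meet}
The ball $B$ contains $D$, and contains every cheap cycle for $(M',t)$ that shares an arc with $D$.
\end{lemma}
\begin{proof}
In $G^{t-1}_M[K]$, the set $D$ is a closed walk through $p_t$ of weight at most $\sigma$. So $D\subseteq B$.

Let $Z$ be a cheap cycle for $(M',t)$ that shares an arc with $D$. Then $S=M'\sd Z$ lies in $F(M',t)$. By Lemma~\ref{lem:split}(b) and~\eqref{eq:inside}, the set $X=S\sd M=D\sd Z$ is a flow in $G^t_M[K]$ with the same ends and value as $D$, and $w_M(X)\le\sigma$. Decompose $X$ into paths and cycles, and let $Y$ be the union of the paths. Since $D$ is optimal and the cycles have nonnegative weight,
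\[
w_M(D)\le w_M(Y)\le w_M(X)\le\sigma.
\]
In $G^{t-1}_M$ the paths join into a closed walk through $p_t$, so $Y\subseteq B$.

Let $C$ be a cycle of the decomposition. Its weight is at most $\sigma-w_M(Y)\le\sigma-w_M(D)$. If $C$ had no arc in $D$, it would be a cycle of $G^t_{M'}$ contained in $Z\setminus D$. This is impossible, since $Z\setminus D$ is a proper subset of the cycle $Z$. So $C$ meets $D$. Splicing $C$ into $D$ gives a closed walk through $p_t$ in $G^{t-1}_M[K]$ of weight at most $\sigma$, and hence $C\subseteq B$.

Thus $X\subseteq B$, and $Z\subseteq D\cup X\subseteq B$.
\end{proof}

We use the ball as follows. The set $D$ is balanced in $G^{t-1}_M$, so it is a union of whole chains. Also, $p_t$ is not interior to any chain. Every chain therefore remains a directed path in $G^t_{M'}[B]$, reversed if it belongs to $D$, and every cycle of that graph is a union of chains. We replace each chain by one arc, carrying its total weight in $G^t_{M'}$ and its least position. The resulting graph has at most $3f$ arcs, and the potential of the child is valid for it.

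For each $r$, we restrict this graph to the arcs of position at least $2^r$. In the restriction, we compute the ball of radius $\sigma'$ around the tail of each arc that represents a chain of $D$. We mark the chains in these balls, and then add the arcs of the marked chains to the $r$-th kernel of the child. A marked chain lies on a closed walk of weight at most $\sigma'$ in the restriction, and hence on a cheap cycle of position at least $2^r$. Conversely, by Lemma~\ref{lem:meet}, every such cycle that shares an arc with $D$ is marked in full. Together with Lemma~\ref{lem:avoid}, this shows that the kernels of the child are computed exactly.

To start the recursion we need the kernels of the root. Let $d_s$ denote distance in the subgraph of $G$ formed by the arcs of position at least $2^s$. Then $K_s(\emptyset,0)$ consists of the arcs $e=(x,y)$ of this subgraph with $w(e)+d_s(y,x)\le T$. The zero function serves as a potential.

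\begin{lemma}
\label{lem:list}
For every threshold $T\ge0$ and every vertex order, the procedure lists $F$. Its initialization takes $\Oh(\log n)$ APSP computations and $\Ot(m)$ further time. In the favorable case, the rest takes time $\Ot(kn)$.
\end{lemma}
\begin{proof}
Given the correct kernels, a call finds all children of its subproblem. By~\eqref{eq:list}, the kernels of each child depend only on recursive calls that have already finished. Correctness follows by induction.

Assume the favorable case, and consider the call for $(M,j)$ without its recursive calls. We store all sets and tables in balanced search trees, so that no call has to initialize an array of size $m$. Every solution has $\Ot(n)$ arcs by Lemma~\ref{lem:degree}, and the live tests are found in time $\Ot(n)$. By Lemma~\ref{lem:shape}, there are $\Ot(1)$ live tests and children at each position $i$. By~\eqref{eq:close}, the flows $D$ of all the children satisfy
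\begin{equation}
\label{eq:total}
\sum_D|D|=\sum_{i=1}^n\Ot(n/i)=\Ot(n).
\end{equation}
The remaining work has three parts.

First, for each live test we find the children and the ball $B$, and for each child we contract the chains and later expand the marked ones. This takes time $\Ot(1+|K|)$ per test. By Lemma~\ref{lem:kernel} the total is $\sum_i\Ot(fn/i)=\Ot(nf)$.

Second, for each child we run Dijkstra's algorithm $\Oh(|D|\log n)$ times on graphs with at most $3f$ arcs. By~\eqref{eq:total} the total is $\Ot(nf)$.

Third, we find the accepted sets. For every arc, we maintain a list of the solutions $S\in L$ for which the arc lies in $S\sd M$. This costs $\Ot(n)$ per member of $L$. For a child with flow $D$, we scan the lists of the arcs of $D$ to exclude the sets that meet $D$, and check the weights of the others. This takes time $\Ot(|D|f)$, which again sums to $\Ot(nf)$. Adding an accepted set to the kernels takes time $\Ot(n)$. By Lemma~\ref{lem:avoid}, the sets accepted for a child give distinct members of $F(M',t)$, so at most $f$ sets are accepted over all children.

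The call therefore takes time $\Ot(nf)$. A member of $F$ contributes to $f$ only at the nodes on the path from the root to its own node. By Lemma~\ref{lem:shape}, the sum of $f$ over all calls is $\Ot(k)$.
\end{proof}

It remains to break ties and to find the threshold. For the ties we adapt the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV87}. In the statement of our main theorem, $t_{\mathrm{opt}}$ is the time to find an optimal solution $M_0$ with a potential. We write $t_{\mathrm{APSP}}$ for the time to solve APSP in a graph with $n$ vertices, at most $m$ arcs, and nonnegative integer weights of $\Oh(\log(mkW))$ bits.

\begin{theorem}
\label{thm:main}
Consider a unit-capacity flow problem with $n$ vertices, $m$ arcs, and integer weights of absolute value at most $W$. A Las Vegas algorithm lists its $k$ best solutions in order of weight, or all solutions if there are fewer, in expected time
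\[
t_{\mathrm{opt}}+\Ot(t_{\mathrm{APSP}}+m+kn)\;=\;\Ot(mn+kn).
\]
Each solution is given by its symmetric difference with $M_0$.
\end{theorem}
\begin{proof}
Normalize the problem as in Section~\ref{sec:flows}. Let $R=8mk^2$, and replace each weight by $w'(e)=mRw(e)+\rho(e)$, where the $\rho(e)$ are independent and uniform in $\{0,\dots,R-1\}$. If $w(S)<w(S')$ then $w'(S)<w'(S')$, so it suffices to solve the problem for $w'$.

Call $\rho$ \emph{bad} if two solutions have a common weight $z$ and fewer than $k$ solutions are strictly lighter. Some arc $e$ lies in exactly one of the two. Then $z-\rho(e)$ is among the $k$ smallest distinct values of $w'(S)-\rho(e)$ over solutions containing $e$. Likewise, $z$ is among the $k$ smallest distinct values of $w'(S)$ over solutions avoiding $e$. Neither set of values depends on $\rho(e)$, so this leaves at most $k^2$ possibilities for $\rho(e)$. Hence $\rho$ is bad with probability at most $mk^2/R=1/8$. If $\rho$ is not bad, then the members of $F$ have distinct weights whenever $|F|\le k$. If in addition there are more than $k$ solutions, then some integer threshold in $[0,w'(E)]$ gives $|F|=k$.

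To \emph{probe} a threshold, we run the procedure of Lemma~\ref{lem:list} with $q$ independent random orders, abandoning each run when it exceeds the time bound of the favorable case. If some run finishes with at most $k$ solutions, the probe returns them, and they are exactly $F$. Otherwise it reports that $|F|>k$. If $\rho$ is not bad, then by Lemma~\ref{lem:random} the probe errs with probability at most $4^{-q}$.

We first probe $T=w'(E)$. If a list is returned, it contains all solutions. Otherwise we use binary search to look for a threshold whose probe returns exactly $k$ solutions. There are $\Oh(\log(mkW))$ probes in all, so $q=\Oh(\log\log(mkW))$ makes the search succeed with probability at least $3/4$. If it fails, we start again with a new $\rho$. If it succeeds, its list consists of all solutions up to some weight, and so is correct regardless of the random choices. We sort the list and output it.

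The expected number of attempts is constant, which gives the first bound. The second follows from $t_{\mathrm{opt}}=\Ot(mn)$ and $t_{\mathrm{APSP}}=\Ot(mn)$.
\end{proof}

An assignment has $n/2$ edges, so it can be recovered from its symmetric difference with $M_0$ in time $\Oh(n)$. For matchings of arbitrary size, add one vertex with arcs of weight zero to all left vertices and from all right vertices. The balanced sets of this graph correspond one-to-one to the matchings. Splitting the new vertex into a source and a sink lets us prescribe the size, which includes the case of rectangular assignments.

\begin{corollary}
In a bipartite graph with $n$ vertices, $m$ edges and integer weights, the $k$ lightest perfect matchings can be listed explicitly in expected time $\Ot(mn+kn)$. The same holds for the $k$ lightest matchings of a given size, or of arbitrary size.
\end{corollary}

\section{Few rounds of optimization}

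The depth bound in Section~\ref{sec:shallow} does not depend on the structure of flows. Consider any totally ordered family of subsets of an $N$-element set, with $N\ge2$. An \emph{optimization oracle} receives disjoint sets of required and forbidden elements, and returns the least member of the family that obeys these constraints, if there is one. Lawler's method~\cite{Law72} finds the $k$ least members with $\Oh(kN)$ oracle calls, made in $k$ successive rounds. A random order removes nearly all of this sequential dependence.

\begin{theorem}
\label{thm:rounds}
The $k$ least members of the family can be found in an expected number of $\Oh(\log N\log k)$ rounds, each consisting of at most $kN$ simultaneous oracle calls.
\end{theorem}
\begin{proof}
Use the tree of Section~\ref{sec:tree}, with the memberships of the $N$ elements as tests, in random order. A node is \emph{expanded} by finding its children, with at most $N$ simultaneous calls. We find the root in the first round. In each later round, we expand those of the $k$ least nodes found so far that have not yet been expanded, and we stop when there are none. At that point, every node not yet found descends from an unexpanded node outside these $k$. The output is therefore correct.

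Let $\mathcal F$ be the set of the $k$ least members. It is closed under taking ancestors, and each of its nodes is expanded in the round after it is found. The depth of $S\in\mathcal F$ is exactly the number of positions counted in Lemma~\ref{lem:random}(b). So with probability at least $3/4$, we stop within $4\lambda H_N+\log(8k)+2$ rounds. If we do not, we start again with a new order.
\end{proof}

Eppstein and Kurz~\cite[Section~5]{EK17} show that, for constant $k$, the $k$ best values of a linear optimization problem defined in monadic second-order logic can be computed on graphs of bounded treewidth in logarithmically many parallel arithmetic steps, with polynomially many processors. Using their case $k=1$ as the oracle allows $k$ to be part of the input.

\begin{corollary}
Fix such a problem and a bound on the treewidth. For integer weights, the $k$ best solutions on an $n$-vertex graph can be found on a PRAM in expected time polylogarithmic in $nkW$, with a number of processors polynomial in $n$, $k$ and $\log W$.
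\end{corollary}
\begin{proof}
Number the $N=\Oh(n)$ elements from which solutions are formed, and give the $i$-th element the weight $2^Nw_i+2^{i-1}$. This breaks all ties, and the weight of a solution modulo $2^N$ identifies the solution. Elements are required or forbidden by subtracting or adding a sufficiently large multiple of $2^N$. The constraints are feasible exactly when the resulting optimum obeys them. All numbers have $\Oh(N+\log W)$ bits, and can be added and compared in polylogarithmic parallel time. We apply Theorem~\ref{thm:rounds}, selecting the $k$ least nodes in each round by parallel sorting.
\end{proof}

\end{document}
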